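\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\pd}{\operatorname{pd}}

\begin{document}

\title[Minimal brick-infinite algebras can be strictly wild]{Repetitions in words and strictly wild minimal brick-infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The brick-Brauer-Thrall conjectures reduce to minimal brick-infinite algebras. In the biserial case, and in the presence of a preprojective component, these algebras are tame. We show that in general they can be strictly wild. Our smallest example is a monomial algebra of dimension $27$ with two simple modules. Its $\tau$-tilting fan is not dense, and its Auslander-Reiten quiver has no generalized standard component. Infinitely many strictly wild examples occur on one quiver. They come from a family of algebras indexed by words, for which we characterize brick-finiteness in terms of the repetitions in the word. For an infinite square-free word, the construction gives a finitely generated algebra with two finite dimensional simple modules, exactly one brick in each dimension greater than one, and no three pairwise Hom-orthogonal bricks.
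\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Throughout, $k$ is an algebraically closed field. Algebras are finite dimensional over $k$ unless we say otherwise, and modules are finite dimensional right modules. A \emph{brick} is a module whose endomorphism algebra is $k$, and a \emph{semibrick} is a set of pairwise Hom-orthogonal bricks. An algebra is \emph{minimal brick-infinite} if it has infinitely many bricks, up to isomorphism, while each proper quotient algebra has finitely many.

The Second brick-Brauer-Thrall conjecture (2nd bBT) of Mousavand \cite{Mo} predicts that a brick-infinite algebra has infinitely many bricks in some dimension. Mousavand and Paquette proved it for algebras with a generalized standard component \cite{MP3}, and recently for all algebras whose $\tau$-tilting fan misses a rational ray \cite{MP4}. We do not settle the conjecture here. Our subject is a basic strategy for it, the reduction to minimal brick-infinite algebras developed in \cite{MP2}.

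That strategy is modelled on the classical Second Brauer-Thrall theorem, whose proof rests on the very restricted structure of minimal representation-infinite algebras (see \cite{Bo}). Known cases suggest a similar picture for bricks. A minimal brick-infinite algebra with a preprojective component is tame concealed \cite{HV}. A biserial one is gentle and has a unique generic brick \cite{MP1}. Over a tame algebra, infinitely many bricks of one dimension always produce a standard tube \cite[Corollary D]{MP3}. This leads to two questions. Are the bricks over a minimal brick-infinite algebra always tame in some sense? Does every brick-infinite algebra have a brick-infinite quotient with a generalized standard component? By \cite[Theorem C]{MP3}, a positive answer to the second question would prove all the brick-Brauer-Thrall conjectures listed there. We show that both answers are negative.

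\medskip

Our examples are built from words. Given a word $w=w_1\cdots w_\ell$, take the quiver with vertices $1,2$, an arrow $a\colon 1\to 2$, and one loop at $2$ for each distinct letter of $w$. Paths are written from left to right. Let $A_w$ be the quotient of the path algebra by all paths of positive length that are not factors, that is, contiguous subwords, of $aw$.

A \emph{square} in $w$ is an occurrence of a factor $uu$ with $u$ non-empty, and its \emph{centre} is the position between the two copies of $u$. An \emph{overlap} is a factor $xuxux$, where $x$ is a letter and $u$ may be empty. We call $w$ \emph{sparse} if it has no overlap and no two of its squares have the same centre. Our first theorem determines which of the algebras $A_w$ are brick-finite.

\medskip

\noindent\textbf{Theorem A:} For a word $w$ of length $\ell$, the following are equivalent:
\begin{enumerate}
\item $A_w$ is brick-finite;
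\item $A_w$ has finitely many bricks in each dimension;
\item every semibrick over $A_w$ is finite;
\item $w$ is sparse.
\end{enumerate}
In that case $A_w$ has exactly $\ell+3+s(w)$ bricks, where $s(w)$ is the number of squares in $w$.

\medskip

Appending one letter to a sparse word can create an overlap and a pair of concentric squares at the same time. Each gives a family of bricks, and the two families can interact. This is the source of our main result. Recall that $A$ is \emph{strictly wild} if there is a fully faithful exact $k$-linear functor $\modu k\langle x,y\rangle\to\modu A$.

\medskip

\noindent\textbf{Theorem B:} Let $p$ be a square-free word, possibly empty, in letters other than $c$ and $d$. Put $w=p\,ccdccdc$ and $A=A_w$. Then:
\begin{enumerate}
\item $A$ is minimal brick-infinite;
\item $A$ is strictly wild;
\item over every quotient algebra of $A$, each brick of projective dimension at most one is rigid;
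\item the Auslander-Reiten quiver of $A$ has no generalized standard component.
\end{enumerate}
If $p$ is empty, then $\dim A=27$, and the $\tau$-tilting fan of $A$ contains no non-zero point of the two-dimensional cone
\[
\{\,n[P_1]-m[P_2]\ :\ 4m\le n\le \tfrac92 m\,\}\subseteq K_0(\proj A)_{\mathbb R}.
\]

\medskip

Thus classifying the bricks over a single minimal brick-infinite algebra can include classifying the irreducible pairs of square matrices up to simultaneous conjugation. By a theorem of Thue, there is an infinite square-free word on three letters (see \cite[Chapter 2]{Lo}). Taking its prefixes for $p$ gives the next statement.

\medskip

\noindent\textbf{Corollary C:} There is a quiver with two vertices and six arrows such that, for every $N$, some strictly wild minimal brick-infinite algebra with this quiver has only finitely many bricks of dimension at most $N$.

\medskip

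The definition of $A_w$ also makes sense for a right infinite word. It then gives a finitely generated algebra of infinite dimension.

\medskip

\noindent\textbf{Theorem D:} Let $\mathbf w$ be an infinite square-free word on three letters. Then $A_{\mathbf w}$ has exactly two finite dimensional simple modules, and exactly one brick in each dimension $d\ge2$. Its only semibrick with more than one element consists of the two simple modules.

\medskip

So the analogues of the 2nd bBT conjecture and of the Semibrick conjecture (see \cite[Section 2.2]{MP3}) fail for the nilpotent representations of a finite quiver with monomial relations. A proof of either conjecture must use the finite dimension of the algebra.

\medskip

Algebras with two simple modules have been studied from this viewpoint before. Wang \cite{Wa} decided brick-finiteness for many of them. Aoki, Higashitani, Iyama, Kase and Mizuno \cite{A+} determined which complete fans of rank two are $\tau$-tilting fans. We borrow from the latter work the idea of treating each quadrant of the fan through a bimodule. The passage from orthogonal bricks to full embeddings is Ringel's \cite{Ri}.

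Section \ref{sec:prelim} collects the results we cite. Section \ref{sec:words} proves Theorems A and D. Section \ref{sec:wild} proves the first two parts of Theorem B and Corollary C, and Section \ref{sec:fan} completes the proof of Theorem B.

\section{Preliminaries and Background}\label{sec:prelim}

\noindent\textbf{Notations and setting}: Let $w=w_1\cdots w_\ell$. For $0\le\alpha\le\beta\le\ell$, put $w[\alpha,\beta]=w_{\alpha+1}\cdots w_\beta$, and call $(\alpha,\beta)$ an \emph{occurrence} of this factor. A square with centre $i$ and \emph{period} $q\ge1$ is an equality $w[i-q,i]=w[i,i+q]$. An overlap of period $q\ge 1$ is an equality
\[
w[s,s+q+1]=w[s+q,s+2q+1].
\]
Suppose two occurrences $(\alpha,\beta)$ and $(\alpha+q,\beta+q)$ of the same factor \emph{share a letter}, meaning that $\alpha<\alpha+q<\beta$. Then $w$ has an overlap of period $q$ with $s=\alpha$.

Let $P_1,P_2$ be the indecomposable projective $A_w$-modules and $S_1,S_2$ their tops. We have $\End(P_1)=k$ and $\Hom(P_1,P_2)=0$. The local algebra $R=\End(P_2)$ has as a basis the distinct factors of $w$, including the empty one. The right $R$-module $W=\Hom(P_2,P_1)$ is the radical of $P_1$. It has the basis $e_i=a\,w[0,i]$, $0\le i\le\ell$. If $\rho=\sum_u\rho_uu\in R$, then
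\begin{equation}\label{eq:action}
e_\alpha\rho=\sum_{\beta\ge\alpha}\rho_{w[\alpha,\beta]}\,e_\beta .
\end{equation}
In particular $W$ is uniserial, with socle $ke_\ell$, and it is faithful over $R$.

\subsection{Two-term complexes and the $\tau$-tilting fan}\label{ss:fan}

Let $\Lambda$ be a basic algebra with two simple modules. A \emph{two-term complex} is a complex $T=(T^{-1}\to T^0)$ of projective modules, and its \emph{$g$-vector} is $[T^0]-[T^{-1}]$. Put $E(T,T')=\Hom(T,T'[1])$, computed in the homotopy category. The complex $T$ is \emph{presilting} if $E(T,T)=0$. The $g$-vectors of its indecomposable summands then span a cone, and these cones form the \emph{$\tau$-tilting fan}. We use the following facts from \cite{AIR,DIJ}.

\begin{enumerate}
\item[(F1)] A two-term presilting complex has at most two non-isomorphic indecomposable summands. It is \emph{silting} if it has two, and then their $g$-vectors form a basis of $K_0(\proj\Lambda)$. Every two-term presilting complex is a summand of a two-term silting complex.
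\item[(F2)] The cones of non-isomorphic basic two-term silting complexes have disjoint interiors.
\item[(F3)] $\Lambda$ is brick-finite if and only if it has finitely many basic two-term silting complexes. In that case the number of bricks is the number of rays of the fan minus two.
\item[(F4)] The two terms of a minimal two-term presilting complex have no common non-zero summand.
\end{enumerate}

\subsection{Orthogonal bricks and strict wildness}

The next lemma is a standard case of the construction in \cite[1.5]{Ri}.

\begin{lemma}\label{lem:five}
Let $B_1,\dots,B_5,C$ be pairwise Hom-orthogonal bricks over $\Lambda$ with $\Ext^1_\Lambda(B_i,C)\ne0$ for all $i$. Then $\Lambda$ is strictly wild.
\end{lemma}

\begin{proof}
Choose cocycles $\xi_i$ representing non-zero classes in $\Ext^1_\Lambda(B_i,C)$. To a representation $V=(y_i\colon V_i\to V_0)_{1\le i\le5}$ of the five subspace quiver, attach the extension
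\[
0\to C\otimes V_0\to F(V)\to\textstyle\bigoplus_iB_i\otimes V_i\to0
\]
with cocycle $\sum_i\xi_i\otimes y_i$. This defines a faithful exact functor $F$.

As $\Hom(C,B_i)=0$, a morphism $f\colon F(V)\to F(V')$ induces maps on the end terms. These are given by linear maps $g_i\colon V_i\to V_i'$, $0\le i\le5$. Comparing extension classes gives $g_0y_i=y_i'g_i$. Then $f-F(g)$ factors through a map $\bigoplus B_i\otimes V_i\to C\otimes V'_0$, so it is zero. Hence $F$ is full.

Finally, send a $k\langle x,y\rangle$-module $X$ to $X\oplus X$ with its two coordinate subspaces and the graphs of $1$, $x$ and $y$. This functor is fully faithful and exact, and we compose it with $F$.
\end{proof}

\subsection{Generalized standard components}

A component of the Auslander-Reiten quiver is \emph{generalized standard} if the infinite radical vanishes between any two of its modules \cite{Sk}. A module $X$ is \emph{rigid} if $\Ext^1(X,X)=0$.

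\begin{theorem}\label{thm:cited}
Let $\Lambda$ be an algebra.
\begin{enumerate}
\item If $\Lambda$ has a non-rigid brick $X$ with $\pd X\le1$, then $\Lambda$ is brick-infinite.
\item If the Auslander-Reiten quiver of $\Lambda$ has an infinite generalized standard component, then some quotient algebra $\Lambda'$ of $\Lambda$ has a brick $X$ with $\pd_{\Lambda'}X\le1$ and $\Ext^1_{\Lambda'}(X,X)\neq0$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Proposition 2.2]{MP3}. For (2), the proof of \cite[Theorem 5.2]{MP3} deduces from \cite[Theorem 1.2]{MS} that some quotient of $\Lambda$ is tame concealed or has a generalized standard stable tube. In both cases a quotient $\Lambda'$ has a faithful generalized standard stable tube, say of rank $r$. Its modules have projective dimension at most one \cite[Lemma 5.9]{Sk}, and those of quasi-length $r$ are non-rigid bricks (see the proof of \cite[Proposition 5.1]{MP3}).

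\section{Repetitions in words and brick-finiteness}\label{sec:words}

We prove the finiteness criterion in a form that also covers some truncations of the algebras $A_w$. Let $\Lambda$ be a basic algebra with indecomposable projectives $P_1,P_2$. We say that $\Lambda$ has \emph{type $w$} if:
\begin{itemize}
\item $\End(P_1)=k$ and $\Hom(P_1,P_2)=0$;
\item $\Hom(P_2,P_1)$ can be identified with $W$ so that the operators on it induced by $\End(P_2)$ are exactly those induced by $R$.
\end{itemize}
Clearly $A_w$ has type $w$. For $\Lambda$ of type $w$ and $0\le j\le\ell+1$, put
\[
T_j=\bigl(P_2\xrightarrow{\ (e_0,\dots,e_{j-1})\ }P_1^{\,j}\bigr).
\]
The complex $T_j$ is indecomposable, because $P_2$ is indecomposable and $e_0,\dots,e_{j-1}$ are linearly independent. Extensions between these complexes count repetitions.

\begin{lemma}\label{lem:count}
Suppose $j'\le j+1$. For a factor $u$ of $w$, let $n_u$ be the number of its occurrences $(\alpha,\beta)$ with $\alpha<j'$ and $\beta\ge j$. Then
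\[
\dim E(T_j,T_{j'})=\sum_u\max(n_u-1,0).
\]
\end{lemma}

\begin{proof}
The space $E(T_j,T_{j'})$ is the quotient of $\Hom(P_2,P_1^{j'})=W^{j'}$ by the null-homotopic maps. For $0\le\alpha<j'$, write $[\alpha,\beta]$ for the vector $e_\beta$ placed in coordinate $\alpha$.

The maps that factor through the differential of $T_j$ span the same space as the $[\alpha,\beta]$ with $\beta<j$. Each remaining basis vector has $\alpha\le j'-1\le j\le\beta$, so it is indexed by an occurrence of exactly one factor.

By \eqref{eq:action}, the maps that factor through the differential of $T_{j'}$ impose one further relation for each factor $u$. This relation is the sum of the $n_u$ remaining basis vectors that belong to $u$. The formula follows.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\Lambda$ has type $w$ and $w$ is sparse, then $\Lambda$ has exactly $\ell+3+s(w)$ bricks.
\end{proposition}

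\begin{proof}
Two occurrences with $\alpha<j\le\beta$ share a letter. Since $w$ has no overlap, Lemma \ref{lem:count} gives $E(T_j,T_{j'})=0$ for $j'\le j$.

Now let $0\le j\le\ell$. Two distinct occurrences of one factor with $\alpha\le j\le\beta$ do not share a letter, so they are the two halves of a square centred at $j$. Hence $\dim E(T_j,T_{j+1})$ is the number of squares centred at $j$, which is $0$ or $1$.

If it is $0$, then $T_j\oplus T_{j+1}$ is silting. If it is $1$, choose a non-zero $\xi\in E(T_j,T_{j+1})$ and a triangle
\[
T_{j+1}\longrightarrow Y_j\longrightarrow T_j\xrightarrow{\ \xi\ }T_{j+1}[1].
\]
The complex $Y_j$ is two-term. Composition with $\xi$ maps both $\End(T_j)$ and $\End(T_{j+1})$ onto $E(T_j,T_{j+1})$. The long exact sequences therefore give
\[
E(T_j,Y_j)=E(T_{j+1},Y_j)=E(Y_j,T_j)=E(Y_j,T_{j+1})=0,
\]
and then $E(Y_j,Y_j)=0$. Since $E(T_j,T_{j+1})\neq0$, the complex $T_j$ is not a summand of $Y_j$. By (F1), $Y_j$ is a power of one indecomposable complex. Its $g$-vector $(2j+1)[P_1]-2[P_2]$ is primitive, so $Y_j$ is indecomposable. Thus $T_j\oplus Y_j$ and $Y_j\oplus T_{j+1}$ are basic silting complexes.

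The complex $T_{\ell+1}\oplus P_1$ is silting, because $e_0,\dots,e_\ell$ span $W$. As $T_0=P_2[1]$, the cones found so far cover the quadrant spanned by $[P_1]$ and $-[P_2]$. The other three quadrants are the cones of $P_1\oplus P_2$, $P_1[1]\oplus P_2[1]$ and $P_1[1]\oplus P_2$. The last of these is silting because $\Hom(P_1,P_2)=0$.

By (F2) we have found the whole fan. Its rays belong to $T_0,\dots,T_{\ell+1}$, the $s(w)$ complexes $Y_j$, and $P_1,P_2,P_1[1]$. Now apply (F3).
\end{proof}

For the converse we construct bricks with two generators. Given $r\in W\oplus W$, define the $A_w$-module
\[
M(r)=(P_1\oplus P_1)/rR .
\]
The submodule $rR$ is supported at vertex $2$. So a morphism $M(r)\to M(r')$ lifts uniquely to an endomorphism of $P_1\oplus P_1$, which is a scalar matrix. This gives
\begin{equation}\label{eq:hom}
\Hom(M(r),M(r'))=\{\,h\in M_2(k)\ :\ hr\in r'R\,\},
\end{equation}
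where $h(x,y)=(h_{11}x+h_{12}y,\ h_{21}x+h_{22}y)$.

\begin{lemma}\label{lem:square}
Fix a position $i$. Let $V_i\subseteq W$ be spanned by the vectors $e_{i-q}$, where $q$ runs through the periods of the squares centred at $i$. For $0\ne y\in V_i$, the module $M(e_i,y)$ is a brick. If $y,y'\in V_i$ are linearly independent, then $\Hom(M(e_i,y),M(e_i,y'))=0$.
\end{lemma}

\begin{proof}
Let $y,y'\in V_i$ be non-zero, and suppose $h(e_i,y)=(e_i,y')\rho$ with $\rho\in R$. The first coordinate reads $h_{11}e_i+h_{12}y=e_i\rho$. By \eqref{eq:action}, we get $h_{12}=0$, the coefficient of the empty word in $\rho$ is $h_{11}$, and $\rho_{w[i,\beta]}=0$ for all $\beta>i$.

If $q$ is the period of a square centred at $i$ and $i-q<\beta\le i$, then $w[i-q,\beta]=w[i,\beta+q]$. This factor therefore has coefficient zero in $\rho$. It follows that $y'\rho\equiv h_{11}y'$ modulo the span of the $e_\beta$ with $\beta>i$. The second coordinate now gives
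\[
h_{21}e_i+h_{22}y=h_{11}y'.
\]
So $h_{21}=0$ and $h_{22}y=h_{11}y'$. Both claims follow from \eqref{eq:hom}.
\end{proof}

Next suppose that $w$ ends with an overlap of period $q$, and write $\ell=s+2q+1$. Let $W'=e_sR$, with basis $e_s,\dots,e_\ell$, and put $e_i=0$ for $i>\ell$. Since $w[s,\ell]$ has period $q$, the shift $\sigma\colon e_i\mapsto e_{i+q}$ is an $R$-linear endomorphism of $W'$. So is the map $\pi$ that sends $e_s$ to $e_\ell$ and the other basis vectors to zero. They satisfy $\sigma\pi=\pi\sigma=\pi^2=0$. For $\lambda\in k$, put
\[
\varphi_\lambda=\sigma+\lambda\pi,\qquad r_\lambda=(\varphi_\lambda(e_s),e_s),\qquad B_\lambda=M(r_\lambda).
\]
Then
\begin{equation}\label{eq:graph}
r_\lambda R=\{(\varphi_\lambda(x),x):x\in W'\}\cong W'.
\end{equation}

\begin{lemma}\label{lem:overlap}
The modules $B_\lambda$, $\lambda\in k$, are pairwise Hom-orthogonal bricks.
\end{lemma}

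\begin{proof}
By \eqref{eq:graph}, the condition $hr_\lambda\in r_\mu R$ says that $h_{11}\varphi_\lambda+h_{12}$ and $\varphi_\mu(h_{21}\varphi_\lambda+h_{22})$ agree on $e_s$. Explicitly,
\[
h_{12}e_s+h_{11}e_{s+q}+h_{11}\lambda e_\ell=h_{22}e_{s+q}+h_{21}e_{s+2q}+h_{22}\mu e_\ell .
\]
The four basis vectors here are distinct. Thus $h_{12}=h_{21}=0$, $h_{11}=h_{22}$ and $h_{11}(\lambda-\mu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{prop:finite} gives $(4)\rightarrow(1)$ and the number of bricks. Clearly (1) implies (2) and (3).

Suppose $w$ is not sparse. If two squares have the same centre, apply Lemma \ref{lem:square}. Otherwise some prefix $v$ of $w$ ends with an overlap, and we apply Lemma \ref{lem:overlap} to the quotient algebra $A_v$ of $A_w$. In either case $A_w$ has an infinite semibrick whose members have dimension at most $2\ell+4$. So (2) and (3) both fail.
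\end{proof}

\begin{proof}[Proof of Theorem D]
Every non-empty word $u$ in the loops satisfies $u^2=0$ in $A_{\mathbf w}$. On a finite dimensional module these words therefore form a semigroup of nilpotent operators. By Levitzki's theorem (see \cite[Section 2.1]{RR}), such a semigroup is simultaneously triangularizable. Hence every finite dimensional module is a module over
\[
\Lambda_\ell=A_{\mathbf w}/(\text{paths of length}>\ell+1)
\]
for some $\ell$. In particular, $S_1$ and $S_2$ are the only finite dimensional simple modules.

The algebra $\Lambda_\ell$ has type $w$, where $w$ is the prefix of $\mathbf w$ of length $\ell$. By Proposition \ref{prop:finite} it has $\ell+3$ bricks. The $\ell+2$ non-zero quotients of its uniserial projective module $P_1$ are bricks, as is $S_2$, so the list is complete.

Letting $\ell$ grow, we find one brick in each dimension $d\ge2$. It has top $S_1$ and socle $S_2$, and it is a quotient of each larger brick. The statement on semibricks follows.
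\end{proof}

\section{Minimal brick-infinite algebras and strict wildness}\label{sec:wild}

The algebras $A_w$ have a unique minimal ideal. This turns minimality into a condition on the word.

\begin{proposition}\label{prop:minimal}
Let $w$ be non-empty, and let $w^-$ be obtained from it by deleting the last letter. Then $A_w$ is minimal brick-infinite if and only if $w^-$ is sparse and $w$ is not.
\end{proposition}

\begin{proof}
The algebra $A_{w^-}$ is a proper quotient of $A_w$, so the condition is necessary by Theorem A.

Conversely, assume the condition. Then $A_w$ is brick-infinite. Let $I$ be a non-zero ideal of $A_w$. Multiplying by the vertex idempotents, we see that $I$ contains the idempotent at $1$, a non-zero element of $W$, or a non-zero element of $R$. Since $W$ is faithful over $R$, in each case $I\cap W\ne0$. Since $W$ is uniserial, $I$ contains $e_\ell=aw$.

So every proper quotient of $A_w$ is a quotient of $A_w/ke_\ell$. This algebra has type $w^-$, and it is brick-finite by Proposition \ref{prop:finite}.
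\end{proof}

For the rest of the paper, $w=p\,ccdccdc$ and $A=A_w$ are as in Theorem B. Let $s$ be the length of $p$, so that $\ell=s+7$.

\begin{lemma}\label{lem:word}
The word $w^-$ is sparse. The only two distinct occurrences in $w$ of one factor that share a letter are the two occurrences of $ccdc$.
\end{lemma}

\begin{proof}
A square that meets both $p$ and the suffix $ccdccdc$ would contain letters of both kinds in each half, which is impossible. As $p$ is square-free, every square lies in the suffix. The suffix has four squares: two copies of $cc$, centred at $s+1$ and $s+4$, the square $ccd\,ccd$, centred at $s+3$, and the square $cdc\,cdc$, centred at $s+4$. Only the last uses the final letter.

An overlap contains two squares of equal period with adjacent centres. So the whole suffix is the only overlap in $w$. Both claims follow.
\end{proof}

By Proposition \ref{prop:minimal}, $A$ is minimal brick-infinite. This is Theorem B(1).

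Put $f_i=e_{s+i}$ for $0\le i\le 7$. The module $W'$ is
\[
f_0\xrightarrow{\,c\,}f_1\xrightarrow{\,c\,}f_2\xrightarrow{\,d\,}f_3\xrightarrow{\,c\,}f_4\xrightarrow{\,c\,}f_5\xrightarrow{\,d\,}f_6\xrightarrow{\,c\,}f_7,
\]
and the letters of $p$ act on it as zero. The overlap and the square $cc$ centred at $s+4$ give, by Lemmas \ref{lem:overlap} and \ref{lem:square}, the bricks
\[
B_\lambda=M(f_3+\lambda f_7,\ f_0)\quad(\lambda\in k),\qquad C=M(f_4,f_3).
\]

\begin{proposition}\label{prop:wild}
For every $\lambda\in k$,
\[
\Hom(B_\lambda,C)=0,\qquad\Hom(C,B_\lambda)=0,\qquad\Ext^1(B_\lambda,C)\ne0.
\]
\end{proposition}

\begin{proof}
The submodule $N=(f_4,f_3)R$ has the basis
\begin{equation}\label{eq:N}
(f_4,f_3),\quad(f_5,f_4),\quad(f_6,0),\quad(f_7,0),\quad(0,f_5),\quad(0,f_6),\quad(0,f_7).
\end{equation}
These vectors are the products of $(f_4,f_3)$ with $1$, $c$, $cd$, $cdc$, $cc$, $ccd$ and $ccdc$.

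By \eqref{eq:hom}, a morphism $B_\lambda\to C$ is a matrix $h$ with
\[
\bigl(h_{11}(f_3+\lambda f_7)+h_{12}f_0,\ \ h_{21}(f_3+\lambda f_7)+h_{22}f_0\bigr)\in N.
\]
No vector in \eqref{eq:N} involves $f_0$, and none involves $f_3$ in the first coordinate. Hence $h_{11}=h_{12}=h_{22}=0$. In any element of $N$, the coefficient of $f_3$ in the second coordinate equals that of $f_4$ in the first. So $h_{21}=0$ as well.

By \eqref{eq:hom} and \eqref{eq:graph}, a morphism $C\to B_\lambda$ is a matrix $h$ with
\[
h_{11}f_4+h_{12}f_3=\varphi_\lambda(h_{21}f_4+h_{22}f_3)=h_{21}f_7+h_{22}f_6 .
\]
Again $h=0$.

By \eqref{eq:graph}, there is an exact sequence $0\to W'\to P_1^2\to B_\lambda\to0$. It yields an exact sequence
\[
\Hom(P_1^2,C)\longrightarrow\Hom(W',C)\longrightarrow\Ext^1(B_\lambda,C)\longrightarrow0,
\]
whose first term has dimension $4$. We exhibit five independent elements of the second term. Four are induced by the maps $(1,0)$, $(\sigma,0)$, $(0,1)$ and $(0,\sigma)$ from $W'$ to $W\oplus W$. For the fifth, note that every letter annihilates the class of $(0,f_4)$ in $C$, because $(0,f_5)\in N$. So there is a morphism sending $f_0$ to this class and $f_1,\dots,f_7$ to zero.

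The values of these five maps at $f_0$ are the classes of
\[
(f_0,0),\quad(f_3,0),\quad(0,f_0),\quad(0,f_3),\quad(0,f_4).
\]
By \eqref{eq:N}, they are linearly independent modulo $N$. Hence $\Ext^1(B_\lambda,C)\ne0$.
\end{proof}

Now apply Lemma \ref{lem:five} to $C$ and five of the $B_\lambda$. This shows that $A$ is strictly wild, which is Theorem B(2).

\begin{proof}[Proof of Corollary C]
Let $p$ be a square-free word of length at least $N$ that involves exactly three letters. The quiver of $A$ has the arrow $a$ and five loops. A module that is not annihilated by the path $aw$ has Loewy length at least $\ell+2>N$. So all bricks of dimension at most $N$ are modules over the brick-finite algebra $A/ke_\ell$.
\end{proof}

\section{Generalized standard components and the $\tau$-tilting fan}\label{sec:fan}

The remaining parts of Theorem B use the quadratic form
\[
\chi(g_1,g_2)=\sum_{i,j}g_ig_j\dim\Hom(P_i,P_j)=g_1^2+(\ell+1)g_1g_2+(\dim R)\,g_2^2 .
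\]
If $X$ has a two-term projective resolution with $g$-vector $g_1[P_1]+g_2[P_2]$, then
\begin{equation}\label{eq:euler}
\dim\End(X)-\dim\Ext^1(X,X)=\chi(g_1,g_2).
\end{equation}
Although $A$ is strictly wild, this form is positive.

\begin{lemma}\label{lem:positive}
The form $\chi$ is positive definite.
\end{lemma}

\begin{proof}
Let $j=\lfloor(\ell+1)/2\rfloor$. The number of occurrences $(\alpha,\beta)$ with $\alpha<j\le\beta$ is
\[
j(\ell+1-j)\ge\frac{(\ell+1)^2-1}{4}.
\]
Any two of them share a letter, so by Lemma \ref{lem:word} they give at least $j(\ell+1-j)-1$ distinct factors. All these factors contain the letter $w_j$. The empty word, and a letter of $w$ different from $w_j$, are two further factors. Hence $4\dim R\ge(\ell+1)^2+3$.
\end{proof}

\begin{corollary}\label{cor:components}
Over every quotient algebra of $A$, each brick of projective dimension at most one is rigid. The Auslander-Reiten quiver of $A$ has no generalized standard component.
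\end{corollary}

\begin{proof}
Proper quotients of $A$ are brick-finite, so for them the first claim follows from Theorem \ref{thm:cited}(1). If $X$ is a brick over $A$ with $\pd X\le1$, then \eqref{eq:euler} and Lemma \ref{lem:positive} give $1-\dim\Ext^1(X,X)>0$. So $X$ is rigid.

Since $A$ is connected and representation-infinite, all its Auslander-Reiten components are infinite. Theorem \ref{thm:cited}(2) gives the second claim.
\end{proof}

This proves Theorem B(3) and (4). Finally, let $p$ be empty, so that $w=ccdccdc$. The numbers of distinct factors of $w$ of lengths $0,1,\dots,7$ are $1,2,3,3,3,3,2,1$. Hence $\dim R=18$ and $\dim A=1+8+18=27$, and
\[
\chi(n,-m)=n^2-8nm+18m^2 .
\]

\begin{proposition}\label{prop:fan}
Let $w=ccdccdc$. If $m>0$ and $4m\le n\le\frac92m$, then $n[P_1]-m[P_2]$ does not lie in the $\tau$-tilting fan of $A_w$.
\end{proposition}

\begin{proof}
The cones of the fan are rational polyhedral, and so is the cone in the statement. We may therefore assume that $n$ and $m$ are integers. Suppose the vector lies in the fan. By (F1) and (F4), some map $\delta\colon P_2^m\to P_1^n$ defines a presilting complex. Such maps form an open subset of $\Hom(P_2^m,P_1^n)$.

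The word $w$ has period $3$, so each factor has an occurrence $(\alpha,\beta)$ with $\alpha\le2$. By \eqref{eq:action}, the differentials of $T_4$ and $T_5$ are injective. The differential of $T_4^{\,5m-n}\oplus T_5^{\,n-4m}$ is thus an injective map $P_2^m\to P_1^n$. Injectivity is also an open condition, so we may take $\delta$ injective. Its cokernel $M$ is then rigid, and \eqref{eq:euler} gives
\begin{equation}\label{eq:end}
\dim\End(M)=n^2-8nm+18m^2 .
\end{equation}

We count the endomorphisms of $M$ that factor through copies of $U=P_1/e_3R$. This module has dimension vector $(1,3)$. Applying $\Hom(-,U)$ to the presentation of $M$ gives
\[
\dim\Hom(M,U)\ge n-3m .
\]

In the other direction, identify the space of $M$ at vertex $1$ with $k^n$. Then
\[
\Hom(U,M)=\{v\in k^n: v\otimes e_3\in\operatorname{Im}\delta\}.
\]
Let $D\subseteq R$ be spanned by the six factors that end in $d$:
\[
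d,\quad cd,\quad ccd,\quad dccd,\quad cdccd,\quad ccdccd .
\]
We have $WD\subseteq ke_3\oplus ke_6$. So $\delta(D^m)$ is a subspace of dimension $6m$ in $(k^n\otimes e_3)\oplus(k^n\otimes e_6)$. Its intersection with the first summand has dimension at least $6m-n$. Hence
\[
\dim\Hom(U,M)\ge6m-n .
\]

Choose subspaces $H\subseteq\Hom(M,U)$ and $H'\subseteq\Hom(U,M)$ of dimensions $n-3m$ and $6m-n$. Both $M$ and $U$ are generated at vertex $1$. Restriction to that vertex therefore embeds $H$ in $(k^n)^*$ and $H'$ in $k^n$, and it turns composition into the outer product. So composition $H'\otimes H\to\End(M)$ is injective. Every map in its image has rank at most $6m-n<n$ at vertex $1$, so the identity is not in the image. With \eqref{eq:end}, this gives
\[
0<n^2-8nm+18m^2-(n-3m)(6m-n)=(n-4m)(2n-9m).
\]
But the right-hand side is at most zero, a contradiction.
\end{proof}

This completes the proof of Theorem B.

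\begin{remark}
By \cite[Corollary D]{MP3}, a tame algebra has a one-parameter family of bricks if and only if it has a generalized standard stable tube. For wild algebras this already fails for the $3$-Kronecker algebra, but there the tubes reappear over a quotient. Theorem B shows that passing to quotients does not restore the equivalence in general: the algebra $A$ has the family $(B_\lambda)_{\lambda\in k}$, yet no quotient of $A$ has an infinite generalized standard component.
\end{remark}

\end{document}
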